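\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Irrationality measure of a $q$-extension of $\zeta(2)$ \\
       by counting zeros and poles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q=1/p$, where $p\geq2$ is an integer. We give a short proof of the
theorem of Smet and Van Assche that $\zeta_q(2)$ is irrational and has only
finitely many rational approximations of order
$10\pi^2/(5\pi^2-24)\approx3.8936$. The approximants come from the partial
fractions of one rational function, and their denominators are found by
counting its zeros and poles. No orthogonal polynomials, $q$-calculus or
hypergeometric transformations are used. The proof gives the slightly smaller
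bound $\mu(\zeta_q(2))\leq383\pi^2/(190\pi^2-900)\approx3.8761$.
\end{abstract}

Key words: $q$-zeta function, measure of irrationality, partial fractions,
cyclotomic polynomials

\section{Introduction}

The Lambert series
\[ \zeta_q(s)=\sum_{k=1}^\infty\frac{k^{s-1}q^k}{1-q^k},\qquad s=1,2,\ldots, \]
are $q$-extensions of the zeta values: for $s\geq2$ the product
$(1-q)^s\zeta_q(s)$ tends to $(s-1)!\,\zeta(s)$ as $q\to1^-$. We always take
$q=1/p$ with an integer $p\geq2$. The irrationality of $\zeta_q(2)$ is then
due to Duverney \cite{duv}, and its transcendence follows from Nesterenko's
theorem \cite{nes}. Postelmans and Van Assche \cite{pva} proved that $1$,
$\zeta_q(1)$ and $\zeta_q(2)$ are linearly independent over $\mathbb{Q}$.
Zudilin \cite{zud,zud2} bounded the order of rational approximation to
$\zeta_q(2)$ by $4.0786\ldots$, and Smet and Van Assche \cite{sva} lowered the
bound to $3.8936\ldots$. Our purpose is to give a simple proof of their
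theorem, in the following slightly stronger form.

\begin{theorem}\label{theo}
Let $p\geq2$ be an integer, $q=1/p$, and
\[ \rho_0=\frac{383\pi^2}{190\pi^2-900}\approx3.8761. \]
The number $\zeta_q(2)$ is irrational, and for each $\rho>\rho_0$ only
finitely many pairs of integers $(a,b)$ with $b\neq0$ satisfy
\[ \left|\zeta_q(2)-\frac ab\right|\leq|b|^{-\rho}. \]
In particular this holds for $\rho=10\pi^2/(5\pi^2-24)$.
\end{theorem}

The last case is \cite[Theorem~1.1]{sva}. Recall that the
\textit{irrationality measure} $\mu(x)$ of an irrational number $x$ is the
infimum of the $\rho$ for which $|x-a/b|\leq|b|^{-\rho}$ has finitely many
solutions, so the theorem says that $\mu(\zeta_q(2))\leq\rho_0$. The argument
in \cite{sva} ends with $\mu(\zeta_q(2))\leq10\pi^2/(5\pi^2-24)$, which by
itself gives finiteness only for larger exponents. Our small improvement
serves to cover that exponent as well.

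The proof in \cite{sva} solves a Hermite-Pad\'e problem with little
$q$-Jacobi polynomials. It estimates the error through a Rodrigues formula,
repeated summation by parts and a double $q$-integral, and it finds the
denominators with the help of a $q$-Mellin transform and the linear
independence theorem of \cite{pva}. Zudilin's proof of the weaker bound uses a
group of $120$ hypergeometric transformations, following Rhin and Viola
\cite{rv}. We need none of these tools. We write down a rational function
whose zeros and poles are powers of $p$, so that everything is built from the
differences $p^k-p^j$. The error is a series of positive terms comparable to a
geometric series, and the denominators come from two counts of poles against
zeros. The only result we quote is Mertens' elementary formula for the average
of Euler's function.

The ingredients have a history. Up to a normalizing factor our series is a
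member of Zudilin's family \cite[\S2]{zud2}. Another member, with its partial
fractions, appears as an auxiliary step in \cite[\S3.3]{sva}, and the
observation that an unexpectedly small power of $p$ suffices in the
denominator is due to Smet and Van Assche. Unbalancing the parameters in order
to gain common factors is the method of Chudnovsky, Rukhadze and Hata (see
\cite{hata}), carried over to cyclotomic factors in \cite{zud}. For ordinary
zeta values, such factors are read off from partial fraction coefficients in
\cite{zud3}. Our contribution is the counting argument of
Section~\ref{secproof}, together with a choice of parameters for which very
few cases have to be checked.

The passage from approximants to the theorem is a standard lemma, whose proof
we include.

\begin{lemma}\label{crit}
Let $x$ be real and $\sigma,\tau>0$. Suppose that $a_n,b_n$ are integers such
that $r_n=b_nx-a_n$ is never zero and
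\[ |b_n|\leq p^{(\sigma+o(1))n^2},\qquad |r_n|=p^{-(\tau+o(1))n^2}
   \qquad(n\to\infty). \]
Then $x$ is irrational and $\mu(x)\leq1+\sigma/\tau$.
\end{lemma}

\begin{proof}
Let $a,b$ be integers, not necessarily coprime, with $b>0$ large. Take the
least $n$ with $|r_n|\leq1/(2b)$. Then $n\to\infty$ as $b\to\infty$, and
$|r_n|\leq1/(2b)<|r_{n-1}|$ gives $b=p^{(\tau+o(1))n^2}$. The number
$b_n(bx-a)$ differs from $br_n$ by an integer, and $|br_n|\leq1/2$. Hence
$|b_n(bx-a)|\geq b|r_n|>0$, and
\[ \left|x-\frac ab\right|\geq\frac{|r_n|}{|b_n|}\geq b^{-1-\sigma/\tau-o(1)} \]
uniformly in $a$. Both assertions follow.
\end{proof}

\section{Some cyclotomic arithmetic}

Let $\Phi_d$ be the $d$th cyclotomic polynomial and $\varphi(d)$ its degree.
The numbers $\Phi_d(p)$ are positive integers, and
$p^i-1=\prod_{d\mid i}\Phi_d(p)$. We use the following well-known facts.
\begin{itemize}
\item For distinct positive integers $j$ and $k$,
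\begin{equation}\label{size}
 \tfrac12\,p^{\max(j,k)}\leq|p^k-p^j|\leq p^{\max(j,k)}.
\end{equation}
\item For such $j,k$ and for $N\geq1$ we have the factorizations
\begin{equation}\label{factor}
 |p^k-p^j|=p^{\min(j,k)}\prod_{d\mid k-j}\Phi_d(p),\qquad
 \prod_{i=1}^N(p^i-1)=\prod_{d=1}^N\Phi_d(p)^{\lfloor N/d\rfloor}.
\end{equation}
\item The product $L_N=\prod_{d=1}^N\Phi_d(p)$ satisfies
\begin{equation}\label{mertens}
 \log_pL_N=\frac{3}{\pi^2}N^2+O(N\log N).
\end{equation}
Indeed, by M\"obius inversion $|\log_p\Phi_d(p)-\varphi(d)|$ is at most the
constant $\sum_{i\geq1}|\log_p(1-p^{-i})|$, and Mertens' formula
\cite[Theorem~330]{hw} states that
$\sum_{d\leq N}\varphi(d)=3N^2/\pi^2+O(N\log N)$.
\end{itemize}

\section{Rational approximants for $\zeta_q(2)$}
\subsection{The rational function}

Fix $n\geq1$, write $P_{u,v}(x)=\prod_{un<j\leq vn}(x-p^j)$, and put
\begin{equation}\label{defF}
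 F(x)=\frac{P_{13,26}(x)}{P_{0,13}(x)\,P_{1,12}(x)},\qquad
 S_n=\sum_{\ell>13n}p^\ell F(p^\ell).
\end{equation}
Thus $F(x)=\prod_{j=1}^{26n}(x-p^j)^{-m_j}$, with the multiplicities
\[ \begin{array}{c|cccc}
 j   & (0,n] & (n,12n] & (12n,13n] & (13n,26n] \\ \hline
 m_j & 1     & 2       & 1         & -1
\end{array} \]
Consider the expansion
\[ F(x)=\sum_{k=1}^{13n}\left(\frac{A_k}{x-p^k}+\frac{B_kp^k}{(x-p^k)^2}\right). \]
In terms of
\begin{equation}\label{defC}
 C_k=p^{-k}\prod_{j\neq k}(p^k-p^j)^{-m_j}
\end{equation}
its coefficients are
\begin{equation}\label{coef}
\begin{aligned}
 B_k&=0,   & A_k&=p^kC_k, &&\text{if } m_k=1,\\
 B_k&=C_k,\quad & A_k&=-C_k\sum_{j\neq k}\frac{m_jp^k}{p^k-p^j},\quad
   &&\text{if } m_k=2,
\end{aligned}
\end{equation}
where the last formula comes from the logarithmic derivative of
$(x-p^k)^2F(x)$. Moreover $\sum_kA_k=\lim_{x\to\infty}xF(x)=0$, and therefore
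\[ p^\ell F(p^\ell)=\sum_{k=1}^{13n}
 \left(\frac{A_k}{p^{\ell-k}-1}+\frac{B_kp^{\ell-k}}{(p^{\ell-k}-1)^2}\right),
 \qquad \ell>13n. \]
We sum over $\ell$ and use
\[ \zeta_q(1)=\sum_{i\geq1}\frac1{p^i-1},\qquad
   \zeta_q(2)=\sum_{i,k\geq1}kq^{ik}=\sum_{i\geq1}\frac{p^i}{(p^i-1)^2}. \]
The coefficient of $\zeta_q(1)$ is again $\sum_kA_k=0$. What remains is
\begin{equation}\label{form}
 S_n=b_n^*\zeta_q(2)-a_n^*,
\end{equation}
with
\begin{equation}\label{ab}
 b_n^*=\sum_{k=1}^{13n}B_k,\qquad
 a_n^*=\sum_{k=1}^{13n}\ \sum_{i=1}^{13n-k}
 \left(\frac{A_k}{p^i-1}+\frac{B_kp^i}{(p^i-1)^2}\right).
\end{equation}

\subsection{A common denominator}

All the arithmetic of the proof is contained in the next statement.

\begin{lemma}\label{denom}
Let $M=\sum_{j\leq6n}jm_j=(71n^2+11n)/2$ and
\begin{equation}\label{en}
 e_n=p^M\,\frac{L_{13n}L_{12n}L_{6n}}{L_{7n}}\,\prod_{i=1}^{11n}(p^i-1).
\end{equation}
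Then $a_n=e_na_n^*$ and $b_n=e_nb_n^*$ are integers.
\end{lemma}

\subsection{Proof of Lemma~\ref{denom}}\label{secproof}

The fraction $p^k/(p^k-p^j)$ is an integer divided by $p^{|k-j|}-1$. So by
(\ref{coef}) and (\ref{ab}), both $a_n^*$ and $b_n^*$ are integer linear
combinations of numbers $T$, each obtained by dividing some $C_k$ by at most
$m_k$ factors of the form $p^i-1$. Such a factor either has $i\leq13n$, or is
the single factor $p^{j-k}-1$ contributed by a term of (\ref{coef}) with
$j>13n$. In the second case it cancels against $p^k-p^j$ in the numerator
of $C_k$.

Applying (\ref{factor}) to each factor of $T$ we obtain
\[ T=\pm\,p^{-\nu}\prod_{d\geq1}\Phi_d(p)^{-\nu_d}, \]
where $\nu_d\leq0$ for $d>13n$, and
\begin{equation}\label{counts}
 \nu\leq\sum_jm_j\min(j,k),\qquad
 \nu_d\leq\sum_{j\equiv k\ (\mathrm{mod}\ d)}m_j.
\end{equation}
In both sums the terms with $j\neq k$ come from the product in (\ref{defC}).
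The term $j=k$ covers the factor $p^{-k}$ in the first sum, and the at most
$m_k$ additional factors in the second. We factor $e_n$ in the same way, and
show that its exponents are at least $\nu$ and $\nu_d$. Then $e_nT$ is a
product of integers; no coprimality is required.

\medskip\noindent
\textit{The power of $p$.}
The indices $j>6n$ carry $13n$ poles of $F$, counted with multiplicity, and
$13n$ zeros. In the first sum of (\ref{counts}) each of these poles
contributes at most $k$, and each zero contributes exactly $-k$. We may
therefore drop all these indices, and $\nu\leq\sum_{j\leq6n}jm_j=M$.

\medskip\noindent
\textit{The power of $\Phi_d(p)$, for $d\leq13n$.}
The second sum of (\ref{counts}) is the number of poles minus the number of
zeros with index in one residue class modulo $d$. Among $N$ consecutive
integers, such a class has $\lfloor N/d\rfloor$ or $\lfloor N/d\rfloor+1$
members. Now $F$ can be written in three ways,
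\[ F=\frac{P_{13,26}}{P_{0,13}\,P_{1,12}}
    =\frac{P_{13,26}}{P_{0,12}\,P_{1,13}}
    =\frac{P_{12,26}}{P_{0,13}\,P_{1,13}}, \]
and counting in each block separately gives
\[ \nu_d\leq\left\lfloor\frac{\alpha n}{d}\right\rfloor
 +\left\lfloor\frac{\beta n}{d}\right\rfloor
 -\left\lfloor\frac{\gamma n}{d}\right\rfloor+2 \]
for $(\alpha,\beta,\gamma)=(13,11,13)$, $(12,12,13)$ and $(13,12,14)$. We
choose among them as follows.
\[ \begin{array}{c|c|c}
 \text{range of } d & (\alpha,\beta,\gamma) & \text{bound for } \nu_d \\ \hline
 12n<d\leq13n   & (12,12,13) & 0+0-1+2=1 \\
 6n<d\leq13n/2  & (12,12,13) & 1+1-2+2=2 \\
 13n/2<d\leq7n  & (13,12,14) & 1+1-2+2=2 \\
 \text{all other } d\leq13n & (13,11,13) & \lfloor11n/d\rfloor+2
\end{array} \]
In every row the bound is exactly the exponent of $\Phi_d(p)$ in (\ref{en}).
\qed

\section{Rational approximation of $\zeta_q(2)$}
\subsection{The size of the error}

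The terms of $S_n$ with $\ell\leq26n$ vanish. For $\ell>26n$ all factors of
$F(p^\ell)$ are positive, and (\ref{size}) gives
\[ 2^{-13n}p^{-11n\ell}\leq F(p^\ell)\leq2^{24n}p^{-11n\ell}. \]
Summing a geometric series, we find that $S_n>0$ and
\begin{equation}\label{Sasymp}
 \log_pS_n=-11\cdot26\,n^2+O(n)=-286n^2+O(n).
\end{equation}

\subsection{The growth of the coefficients}

If $B_k\neq0$, then $B_k=C_k$ and $n<k\leq12n$. By (\ref{size}), a factor
$|p^k-p^j|$ in the numerator of $C_k$ is at most $p^j$, and one in the
denominator is at least $\frac12p^{\max(j,n)}$. Hence
\begin{align}
 \log_p|b_n^*|
 &\leq\sum_{13n<j\leq26n}j-\sum_{j\leq13n}m_j\max(j,n)+O(n) \nonumber\\
 &=\left(\frac{26^2-13^2}{2}-1-\frac{13^2-1}{2}-\frac{12^2-1}{2}\right)n^2+O(n)
   \nonumber\\
 &=97n^2+O(n). \label{basymp}
\end{align}
Since $71/2+11^2/2=96$ and $13^2+12^2+6^2-7^2=300$, formulas (\ref{mertens})
and (\ref{en}) give
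\begin{equation}\label{easymp}
 \log_pe_n=\left(96+\frac{900}{\pi^2}\right)n^2+O(n\log n).
\end{equation}

\subsection{The bound for the measure}

By (\ref{form}) and Lemma~\ref{denom}, the integers $a_n,b_n$ satisfy
$b_n\zeta_q(2)-a_n=e_nS_n>0$. By (\ref{Sasymp})--(\ref{easymp}),
Lemma~\ref{crit} applies with
\[ \sigma=193+\frac{900}{\pi^2},\qquad \tau=190-\frac{900}{\pi^2}>0. \]
So $\zeta_q(2)$ is irrational and
\[ \mu(\zeta_q(2))\leq\frac{\sigma+\tau}{\tau}
   =\frac{383\pi^2}{190\pi^2-900}=\rho_0. \]
Finally, $\rho_0<10\pi^2/(5\pi^2-24)$, because after clearing denominators
this inequality reads $15\pi^2<192$. Theorem~\ref{theo} is proved. \qed

\begin{remark}
\rm The numbers in (\ref{defF}) arise by perturbing the balanced choice
$F=P_{2,4}/P_{0,2}^2$, which is essentially the function of
\cite[\S3.3]{sva}. For that choice, with the sum taken over $\ell>2n$, the two
counts need no case distinction and give
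\[ e_n=p^{n(n+1)}L_{2n}^2\prod_{i=1}^{2n}(p^i-1), \]
while $S_n=p^{-8n^2+O(n)}$ and $|b_n^*|\leq p^{2n^2+O(n)}$. Thus
$\tau=5-24/\pi^2$ and $\sigma+\tau=10$, which is exactly the bound
$\mu(\zeta_q(2))\leq10\pi^2/(5\pi^2-24)$. In (\ref{defF}) one of the two
blocks of poles has been shortened at both ends. This produces the first three
rows of the table in Section~\ref{secproof}, and they make the inequality
strict. We chose the parameters for brevity and do not claim that $\rho_0$ is
the best the method can give.
\end{remark}

\end{document}
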